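\documentclass[pre,onecolumn,amssymb,amsmath,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Val}{\operatorname{Val}}
\begin{document}
\title{Geared Rotation and the Size of the Attractor in a Rotator Chain with Dissipative Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study a chain of $N$ rotators driven by a constant torque $\tau$ at one end and damped at both ends. For any damping and all large $N$, we prove that every torque $\tau\ge2^{-N/600}$ sustains an unsynchronized periodic rotation. In this state a cascade of resonances holds an interior rotator at a mean speed of at least $N^{N/10}$. We also prove that, for every $N\ge3$, all speeds on every trajectory eventually stay below $e^{CN^2}$. The chain therefore has a compact global attractor, whose radius grows faster than exponentially with $N$. The torque below which all trajectories lock is positive, but at most exponentially small in $N$.
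\end{abstract}
\maketitle

\section{INTRODUCTION}

One-dimensional lattices are the usual testing ground for the microscopic origin of Fourier's law~\cite{LLP}. The rotator chain stands out among them because it conducts heat normally although it conserves momentum~\cite{normal}. When a torque is added to the heat baths, its momentum variance develops a peak in the interior~\cite{ILOS}.

Ke and Zheng~\cite{KZ} found numerically that the peak survives without baths. They showed that a globally synchronous rotation exists for torque $\tau<2$, and observed two further states, the split and the clustered rotation. They argued that a nonlinear variance profile requires $\tau>2$, and that some trajectories remain in an energy shell proportional to $N$. Iubini \emph{et al.}~\cite{ILLP} studied the transition at the same torque by simulation and measured the scaling of the interface. Neither work determines what else can coexist with the synchronous state, or whether all trajectories are bounded.

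The difficulty is that a fast interior rotator nearly decouples from the damped ends. Without a torque the energy is monotone. Its decay rate was bounded by Cuneo, Eckmann and Wayne~\cite{CEW} for one fast rotator, and by Dymov, Lokutsievskiy and Sarychev~\cite{DLS} for all states of high energy. With heat baths, steady states were constructed for three and four rotators~\cite{CEP,CE}. A torque destroys the monotonicity, and the possibility that some rotators then accelerate indefinitely was raised in Ref.~\cite{ILOS}.

The present paper excludes indefinite acceleration in the deterministic chain of any length. It also shows that resonances between rotators can act as a gear train. They turn an exponentially small torque into a permanent rotation at superexponential speed, a state outside the classification of Ref.~\cite{KZ}.

Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:gear} constructs the geared rotation, Sec.~\ref{sec:bound} bounds the attractor, and Sec.~\ref{sec:end} concludes.

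\section{ROTATOR CHAIN}\label{sec:model}

\subsection{Description of the Model}

Let $\omega_k=\dot\phi_k$ for $1\le k\le N$. Bond $j$ joins rotators $j$ and $j+1$ and has phase difference $\delta_j=\phi_{j+1}-\phi_j$. The dimensionless equations of Ref.~\cite{KZ} are
\begin{equation}\label{eom}
\ddot\phi=-\nabla V(\phi)-\alpha\Pi\dot\phi+\tau\mathbf e_1,\qquad V=\sum_{j=1}^{N-1}(1-\cos\delta_j).
\end{equation}
Here $\alpha>0$, $\tau\ge0$, the $\mathbf e_k$ are the unit vectors, and $\Pi$ projects onto the coordinates $1$ and $N$. We write $|\omega|$ for the Euclidean norm and $\av\cdot$ for the mean over a period.

A solution is called periodic if $\omega$ and $\delta$ (mod $2\pi$) are periodic. On such a solution $\av{\sin\delta_j}=-J$ is the same for all bonds, and $\alpha\av{\omega_1}=\tau-J$, $\alpha\av{\omega_N}=J$. Define the slip $\nu=\av{\omega_1}-\av{\omega_N}$. Using also the energy balance $\tau\av{\omega_1}=\alpha\av{\omega_1^2+\omega_N^2}$, we get
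\begin{equation}\label{balance}
\tau=\alpha\nu+2J,\qquad \var\omega_1+\var\omega_N=J\nu/\alpha .
\end{equation}

\subsection{Dynamical States and the Attractor}

In a \emph{phase-locked state} all rotators have speed $\tau/2\alpha$ and all bonds satisfy $\sin\delta_j=-\tau/2$. These states exist for $\tau\le2$. In long chains they coexist with a very different state, which we call \emph{geared rotation}.

\begin{theorem}\label{th1}
For every $\alpha>0$ there is $N_0$ such that, for all $N\ge N_0$ and all $\tau\ge2^{-N/600}$, Eq.~\eqref{eom} has a periodic solution with
\[
\nu\ge\frac{\tau}{2\alpha},\qquad \max_k|\av{\omega_k}|\ge N^{N/10},\qquad \max_k\var\omega_k>e^{N}(\var\omega_1+\var\omega_N).
\]
\end{theorem}

The amplification is nevertheless limited.

\begin{theorem}\label{th2}
For every $\alpha,\tau_0>0$ there is $C_0$ with the following property for all $N\ge3$ and $0\le\tau\le\tau_0$. Every solution of Eq.~\eqref{eom} satisfies $|\omega(t)|\le e^{C_0N^2}$ for all sufficiently large $t$, uniformly over bounded sets of initial data.
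\end{theorem}

Thus the flow on $\mathbb T^N\times\mathbb R^N$ has a compact absorbing set, and hence a compact global attractor. The attractor contains every bounded complete orbit. For fixed $\alpha,\tau>0$ and large $N$, the maximum $R_N$ of $|\omega|$ on it therefore obeys
\begin{equation}\label{radius}
\tfrac1{10}N\ln N\le\ln R_N\le C_0N^2 .
\end{equation}

Let $\tau_*(N,\alpha)$ be the largest number such that, for $0\le\tau<\tau_*$, every solution converges to a phase-locked state.

\begin{corollary}\label{cor}
We have $\tau_*>0$ for all $N\ge3$, and $\tau_*\le2^{-N/600}$ for $N\ge N_0$.
\end{corollary}

\section{CONSTRUCTION OF THE GEARED ROTATION}\label{sec:gear}

Two adjacent bonds that rotate at commensurate frequencies exert a small mean torque on each other. They can lock if this torque exceeds the friction. This is the familiar mechanism of subharmonic resonance in damped systems~\cite{GBD}, and we compute the torque by a tree expansion, as in Refs.~\cite{Gallavotti,GBD}. The task here is to lock almost $N$ resonances at once, with bond frequencies that are all huge but add up to the small slip.

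Fix $\alpha$ and let $N$ be large. Constants may depend on $\alpha$, and all estimates are uniform in $\tau\ge2^{-N/600}$. Put
\[
n=\lfloor N^{1/3}\rfloor,\quad K=\lceil N^{1/2}\rceil,\quad r=\lfloor N/3\rfloor,\quad h=\lfloor N/50\rfloor,\quad U=2^h,\quad W=\tau U/\alpha .
\]
For $\nu\in[\tau/2\alpha,\,2\tau/\alpha]$ we have
\begin{equation}\label{scales}
W\ge2^{N/60},\qquad W/2\le\nu U\le2W,\qquad 1/\nu\le W^{1/10}.
\end{equation}
In particular, any factor $e^{o(N)}$ is $W^{o(1)}$.

\subsection{Winding Numbers}

Let $a_i=2^{h-i}3^i$ for $0\le i\le h$. Choose $c_0,\dots,c_{h-1}\in\{-1,0,1\}$ in turn so that $3^{l+1}$ divides $1+\sum_{i\le l}c_ia_i$. Then $\sum_{i\le h}c_ia_i=-1$ for an integer $c_h$. Since $\sum_{i<h}a_i=2(3^h-2^h)$, also $|c_h|\le1$.

\emph{Block $i$} is the list $(a_i,-a_i,a_i)$, followed by $2-c_i$ entries $-a_i$, followed by $(a_i,-a_i,a_i)$. It has between 7 and 9 entries, and its sum is $c_ia_i$. Define the integers $m_1,\dots,m_{N-1}$ by concatenating
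\begin{enumerate}
\item $K$ zeros;
\item $nU,n^2U,\dots,n^{r-1}U$, then $n$ copies of $(n^rU,-n^rU)$, then $-n^{r-1}U,\dots,-nU$;
\item $n'$ copies of $(-U,U)$;
\item the blocks $0,1,\dots,h$;
\item $K$ or $K+1$ zeros.
\end{enumerate}
The parts other than the third have at most $(2/3+9/50+o(1))N$ entries. So we can choose $n'\ge n$ and the last part to make the length exactly $N-1$.

We call parts 1 and 5 the \emph{arms}, and the rest the \emph{core}. Parts 2 and 3 each sum to zero, so
\begin{equation}\label{m}
\sum_jm_j=-1,\qquad |m_j|\ge U\ \text{in the core},\qquad M:=\max_j|m_j|=W^{O(\ln N)} .
\end{equation}

\subsection{Oscillating Part of the Motion}

We seek a solution of the form
\[
\delta_j(t)=\nu m_jt+\theta_j+u_j(t),\qquad f_j(u):=\sin\delta_j ,
\]
where $u$ has period $2\pi/\nu$ and mean zero, and $|\theta_j|\le W^{-1/2}$ in the arms.

Given a periodic $f$, with $f_0=f_N=0$, let $x$ be the periodic solution with mean zero of
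\[
\ddot x_k+\alpha(\Pi\dot x)_k=f_k-f_{k-1}-\av{f_k-f_{k-1}},
\]
and set $(\mathcal Gf)_j=x_{j+1}-x_j$. It suffices to solve
\begin{equation}\label{system}
u=\mathcal Gf(u),\qquad g_j:=\av{f_j(u)}=-J\ \text{ for all }j,\qquad \alpha\nu+2J=\tau .
\end{equation}
Indeed, $\phi_k=(\tau-J)t/\alpha+\sum_{j<k}(\nu m_jt+\theta_j)+x_k$ then satisfies Eq.~\eqref{eom}, because $\sum_jm_j=-1$.

We use the norm $\|u\|=\max_j\sum_{\xi\in\nu\mathbb Z}|\hat u_j(\xi)|$. It is submultiplicative in each component, and $\|u\|\le\|\dot u\|/\nu$ when $u$ has mean zero.

\begin{lemma}\label{lem1}
The equation $u=\mathcal Gf(u)$ has a unique solution in the ball $\|\dot u\|\le W^{-2/3}$. It depends continuously on $(\theta,\nu)$.
\end{lemma}

\emph{Proof.} Let $b_j(u)=f_j(u)$ in the core and $b_j(u)=f_j(u)-u_j$ in the arms. We move the linear forces of the arms to the left side. At a frequency $\xi\ne0$, the rotators of an arm, numbered from its damped end, then satisfy
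\[
(-\xi^2+i\alpha\xi\,\mathbf e_1\mathbf e_1^{\mathsf T}+L)\hat x=\hat\beta .
\]
Here $0\le L\le4$ is the Laplacian of a path, and $\beta$ consists of the differences $b_k-b_{k-1}$. The other rotators satisfy $-\xi^2\hat x_k=\hat\beta_k$.

Take the scalar product with $\hat x$. For $|\xi|\ge3$ the real part gives $|\hat x|\le2|\hat\beta|/\xi^2$. For $|\xi|\le3$ the imaginary part gives $\alpha|\xi||\hat x_1|^2\le|\hat\beta||\hat x|$, while solving the rows in turn gives $|\hat x|\le C^K(|\hat x_1|+|\hat\beta|)$. In both cases $|\hat x|\le e^{O(K)}|\hat\beta|/\xi^2$. Our equation is thus equivalent to $u=\mathcal Rb(u)$, with $\mathcal R$ linear and
\begin{equation}\label{res}
\Big\|\frac{d}{dt}\mathcal Rb\Big\|\le W^{o(1)}\max_j\sum_{\xi\ne0}\frac{|\hat b_j(\xi)|}{|\xi|}.
\end{equation}

Let $u,u'$ lie in the ball, so that $\|u\|,\|u'\|\le W^{-1/2}$, and put $\eta=\|\dot u-\dot u'\|$. In an arm $\|\cos(\theta_j+u_j)-1\|\le C/W$ on the ball. Hence $b_j(u)-b_j(u')$ contributes at most $C\eta/(W\nu^2)$ to the sum in \eqref{res}.

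In the core put $w=\nu m_j$ and $z=e^{iu_j}-e^{iu_j'}$. Then $|\hat z(0)|\le C\eta/\nu$ and $\|\dot z\|\le C\eta$. For $\xi\in\nu\mathbb Z\setminus\{0,-w\}$ we have $|\xi||\xi+w|\ge\nu|w|/2$, so
\[
\sum_{\xi\ne-w}\frac{|\hat z(\xi)|}{|\xi+w|}\le\frac{|\hat z(0)|}{|w|}+\frac{2\|\dot z\|}{\nu|w|}\le\frac{C\eta}{\nu W}.
\]
By \eqref{scales}, the map $u\mapsto\mathcal Rb(u)$ has Lipschitz constant at most $W^{-4/5+o(1)}$ in the norm $\|\dot u\|$. The image of $0$ has norm at most $W^{-1+o(1)}$. The map is therefore a contraction of the ball, with its fixed point well inside. After time is rescaled to fix the period, the map is continuous in $(\theta,\nu)$, and so is the fixed point. \hfill$\square$

\subsection{Mean Torques}

Let $G$ be the matrix with $G_{jj}=2$, $G_{j,j\pm1}=-1$ and all other entries zero. If $f_1$ and $f_{N-1}$ are constant, then $\mathcal G$ acts on $f$ as the operator $\mathcal G_0$ that removes the mean and multiplies $\hat f(\xi)$ by $G/\xi^2$.

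Define recursively $u^{(s)}=\mathcal G_0f^{(s)}$, where $f^{(s)}$ is the coefficient of $\lambda^{s-1}$ in $f(\sum_{i\ge1}\lambda^iu^{(i)})$. These functions are sums over trees.

A \emph{tree} $T$ of size $|T|=s$ has vertices $1,\dots,s$ and root $1$. Each vertex $v$ carries a bond $j_v$ and a sign $\sigma_v=\pm1$. Vertices joined by a line carry equal or adjacent bonds, so the occupied bonds form an interval. The frequency of a line is $\xi=\nu\sum\sigma_vm_{j_v}$, summed over the vertices that it separates from the root. Trees with a line of zero frequency are discarded. Put
\[
k=k(T)=\sum_v\sigma_v\mathbf e_{j_v},\qquad \Val(T)=\prod_{\text{lines }vv'}\frac{\sigma_v\sigma_{v'}G_{j_vj_{v'}}}{2\xi^2}.
\]
Write $\sin\delta_j=\sum_\sigma(\sigma/2i)e^{i\sigma\delta_j}$ and expand $e^{i\sigma u_j}$. Each factor $i\sigma u_j$ attaches a subtree by one line. By induction,
\begin{equation}\label{trees}
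f_j^{(s)}=\frac1{(s-1)!}\sum_{|T|=s,\ j_1=j}\frac{\sigma_1}{2i}\Val(T)\,e^{ik\cdot(\nu mt+\theta)} .
\end{equation}
By Cayley's formula, this sum taken in absolute value and without the factors $\xi^{-2}$ is at most $C^s$.

Consider trees of size at most $K$, and set $H=(6n)^K$, so that $H^{n}=e^{o(N)}=W^{o(1)}$. Consecutive core entries of $m$ have ratio $\pm1$, $3/2$ or $n^{\pm1}$. If a tree occupies a core bond $e$, every $m_{j_v}$ is therefore an integer multiple of $m_e/H$, of modulus at most $H|m_e|$. All its lines then satisfy
\begin{equation}\label{div}
w_e/H\le|\xi|\le KHw_e,\qquad w_e:=\nu|m_e|\ge W/2 .
\end{equation}
A tree that occupies no core bond is a single vertex and contributes a constant. It follows that, for $s\le K$,
\[
\|u^{(s)}\|\le(CH/W)^{2s},\qquad \|\dot u^{(s)}\|\le(CH/W)^{2s-1}.
\]
No such tree reaches from an end bond to the core, so $u^{(s)}=\mathcal Gf^{(s)}$ as well.

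The sum $\bar u=\sum_{s\le K}u^{(s)}$ lies in the ball of Lemma~\ref{lem1}. The entire function $\lambda\mapsto f(\sum_{s\le K}\lambda^su^{(s)})$ has norm at most $3$ for $|\lambda|\le W$. Cauchy's estimate gives $f(\bar u)=\sum_{s\le K}f^{(s)}+\varrho$ with $\|\varrho\|\le6W^{-K}$. Hence $\bar u=\mathcal R(b(\bar u)-\varrho)$, and the contraction property gives $\|u-\bar u\|\le W^{1/2-K}$.

Only \emph{resonant} trees, those with $k\cdot m=0$, contribute to the mean of \eqref{trees}. Their values do not depend on the root, since moving the root changes line frequencies only in sign. Averaging over the root and pairing $\sigma$ with $-\sigma$, we obtain
\begin{equation}\label{g}
g_j=\sum_{T\ \text{resonant},\ |T|\le K}c(T)\,k_j\sin(k\cdot\theta)+O(W^{1-K}),\qquad c(T)=\frac{\Val(T)}{2\,|T|!}.
\end{equation}
The damping enters only through the error term.

\subsection{Locking of the Resonances}

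\emph{Junction $e$} is the pair of adjacent core bonds $e,e+1$. Write $|m_{e+1}/m_e|=p/q$ in lowest terms. The \emph{order} of the junction is $s_e=p+q\in\{2,5,n+1\}$. Put $L_e=p|m_e|=q|m_{e+1}|$. For a resonant tree let
\[
F_e=\sum_{j\le e}k_jm_j=-\sum_{j>e}k_jm_j .
\]
If $F_e\ne0$, the tree \emph{crosses} $e$, meaning that it occupies both bonds of the junction.

\begin{lemma}\label{lem2}
A resonant tree with $F_e\ne0$ has at least $s_e$ vertices. Call it minimal if it has exactly $s_e$. Minimal trees exist, and their values all have the same sign. They have $|F_e|=L_e$, avoid the arms, and cross no other junction of order greater than $2$.
\end{lemma}

\emph{Proof.} For existence, put $p$ vertices of one sign on bond $e$ and $q$ vertices of one sign on bond $e+1$, with the signs chosen to give resonance. Join them by any tree. No line has zero frequency, since $p$ and $q$ are coprime.

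If $s_e=2$, a minimal tree has one vertex on each of the two bonds, and resonance fixes the product of their signs. All claims follow.

If $s_e=5$, the junction joins blocks $i$ and $i+1$. A tree of size at most 5 that crosses it stays in these blocks. So $F_e$ is a nonzero multiple of both $a_i$ and $a_{i+1}$, hence of $L_e=3a_i=2a_{i+1}$. This requires at least three vertices on the left and two on the right.

If $s_e=n+1$, let the two moduli be $a$ and $na$. A tree of size at most $n+1$ extends at most $n$ bonds to either side. In that range all $m_j$ on the side of $na$ are multiples of $na$, and all $|m_j|$ on the other side are at most $a$. This requires at least one vertex on the first side and $n$ on the second.

In the last two cases equality forces $|F_e|=L_e$. It also forces $\sigma_vm_{j_v}$ to take a single nonzero value on each side, with opposite signs on the two sides. So the tree avoids the arms, and the other junctions it crosses have order 2. By construction $m_e$ and $m_{e+1}$ have the same sign, while the occupied $m_j$ alternate in sign on each side. Therefore $\sigma_v=\pm(-1)^{j_v}$, with one choice of sign for the whole tree. Every factor $\sigma_v\sigma_{v'}G_{j_vj_{v'}}$ is then positive. \hfill$\square$

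\emph{Proof of Theorem~\ref{th1}.} Define $J=\sum_jm_jg_j$ and $P_e=\sum_{j\le e}m_j(g_j+J)$. From \eqref{m} and \eqref{g},
\begin{equation}\label{P}
|J|\le W^{-K/2},\qquad P_e=\sum_Tc(T)F_e\sin(k\cdot\theta)+O(W^{-K/2}).
\end{equation}
Since $\sum_jm_j=-1$, the sum $\sum_jm_j(g_j+J)$ vanishes identically. The equations $P_e=0$ at all junctions thus imply $g_j=-J$ throughout the core.

Parametrize the core phases by $\theta_j=m_j\sum_{e\ge j}y_e$, with one variable $y_e$ for each junction. For a resonant tree,
\[
k\cdot\theta=\sum_eF_ey_e+\sum_{j\in\text{arms}}k_j\theta_j .
\]
Let the unknowns range over the box
\[
|y_e|\le\frac1{L_e}\ \ (s_e>2),\qquad |y_e|\le\frac1{NL_e}\ \ (s_e=2),\qquad |\theta_j|\le W^{-1/2}\ \ (\text{arms}),\qquad \frac\tau{2\alpha}\le\nu\le\frac{2\tau}\alpha .
\]
The Poincar\'e--Miranda theorem~\cite{Kulpa} states that a continuous map from a box in $\mathbb R^d$ to $\mathbb R^d$ has a zero if its $i$th component has opposite signs on the two faces normal to the $i$th axis, for every $i$. We pair $P_e$ with $y_e$, $g_j+J$ with the arm phase $\theta_j$, and $\alpha\nu+2J-\tau$ with $\nu$.

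The last function changes sign as required because $|J|\ll\tau$. In an arm, \eqref{div} and \eqref{g} give $g_j+J=\sin\theta_j+O(W^{-2+o(1)})$, which also changes sign.

Now let $y_e$ be at an endpoint, and consider a minimal tree for $e$. If $s_e=2$, then $k\cdot\theta=F_ey_e=\pm1/N$. If $s_e>2$, then $F_ey_e=\pm1$, and the other junctions add at most $s_e^2/N=o(1)$ to $k\cdot\theta$. In both cases $F_e\sin(k\cdot\theta)$ has the sign of $y_e$ and modulus at least $L_e/2N$. By Lemma~\ref{lem2} the minimal trees cannot cancel. By \eqref{div} their total contribution to $P_e$ has modulus at least
\[
|m_e|\,w_e^{-2(s_e-1)}\,W^{-o(1)} .
\]
The larger trees contribute at most
\[
NKH|m_e|\sum_{s>s_e}C^s(H/w_e)^{2(s-1)}\le|m_e|\,w_e^{-2s_e}\,W^{o(1)},
\]
which is smaller by a factor of at least $W^{2-o(1)}$. The error in \eqref{P} is also much smaller, because $w_e^{2s_e}=W^{O(n\ln N)}$ and $n\ln N=o(K)$. So $P_e$ has opposite signs on its two faces, and \eqref{system} has a solution.

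It remains to check its properties. The mean speeds of two adjacent rotators differ by $\nu n^rU\ge2n^r$, and $n^r\ge N^{N/10}$ for large $N$. Next, with $w=\nu nU$,
\[
\dot\omega_{K+1}=f_{K+1}-f_K=\sin(wt+\theta_{K+1})+O(W^{-1/2}).
\]
The Fourier coefficients at $\pm w$ give $\var\omega_{K+1}\ge1/(8w^2)\ge W^{-3}$. On the other hand, \eqref{balance} and \eqref{P} give $\var\omega_1+\var\omega_N\le W^{2-K/2}$. \hfill$\square$

\section{BOUND ON THE ATTRACTOR}\label{sec:bound}

We replace the energy by the action of the fast motion, on which a constant torque has no effect. Following Lochak's approach to Hamiltonian stability~\cite{Lochak}, we approximate the speeds by commensurate ones and average over the resulting single period. Normal forms with weak dissipation were studied in Ref.~\cite{CL}. Here we need a strict decrease of the action, and a way to combine the actions of different approximations into one Lyapunov function.

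The notation of Sec.~\ref{sec:gear} is no longer in force. Constants $C,c$ depend only on $\alpha$ and $\tau_0$.

\subsection{Rotating Frames}

Fix $\Omega\ge e^{C_0N^2}$, and put $Q=\Omega^{1/(10N)}$ and $K=100^N$. For large $C_0$, the number $Q$ exceeds any given constant times $K^{10}$.

A \emph{frame} is a pair $(\Lambda,v)$ with
\[
\Lambda=\Omega/q,\quad q\in\mathbb Z,\ 1\le q\le Q^N,\qquad v\in\Lambda\mathbb Z^N,\quad v_1=v_N=0,\quad 0<|v|\le3\Omega .
\]
Its radius is $\rho=2\sqrt N\Lambda/Q$ and its time step is $T=1/(\rho\sqrt Q)$. They satisfy $\Omega^{0.85}\le\rho\le\Omega/100$ and $1/\Omega\le T\le1$.

\begin{lemma}\label{lem3}
For each frame there is a function $I_v(t,\phi,\omega)$, defined for $|\omega-v|\le2\rho$, with $|I_v-v\cdot(\omega-v)|\le\Omega$. Along any solution with $|\omega(t_0)-v|\le3\rho/2$,
\[
I_v(t_0+T)\le I_v(t_0)-\kappa,\qquad \kappa=\Omega^{-4\cdot8^N}.
\]
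\end{lemma}

The proof has three steps. We call a quantity \emph{negligible} if it is at most $\Omega^{10}Q^{-K/4}$ in modulus. For $N\ge3$ this bound is below $\kappa^2$.

\subsubsection{Averaging}

In the variables $x=(y,p)=(\phi-vt,\omega-v)$, Eq.~\eqref{eom} reads $\dot x=X(t,x)$, where
\[
X(s,x)=\big(p,\ -\nabla V(vs+y)-\alpha\Pi p+\tau\mathbf e_1\big).
\]
This field has period $h=2\pi/\Lambda$ in $s$, and $\av\cdot$ now denotes the mean over $s$. Let $D_r$ be the complex $r$-neighborhood, in the maximum norm, of the real set $\{|p|\le3\rho\}$. On $D_3$ the field is bounded by $M=C\rho$ and has Lipschitz constant $C$. Put $\varepsilon=hM\le C\sqrt N/Q$.

We use Neishtadt's averaging~\cite{Neishtadt}, in an iterative form close to that of Ref.~\cite{CCMM}. Let $Z_0=0$ and
\[
F_j(z)=\av{X(\cdot,z+Z_j)},\qquad R_j(s,z)=X(s,z+Z_j)-F_j-(\partial_zZ_j)F_j ,
\]
and let $Z_{j+1}$ be the primitive of $R_j$ in $s$ with mean zero. We measure $Z_j$ by its supremum on $D_{2-j/K}$, and $R_j$ by its supremum on $D_{2-(j+1)/K}$. Since $3K\varepsilon\le1$, Cauchy's estimate gives inductively $\|Z_j\|\le3\varepsilon$, $\|R_j\|\le3M$, and, with $R_{-1}=0$,
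\[
\|R_j-R_{j-1}\|\le4KM\|Z_j-Z_{j-1}\|\le4K\varepsilon\|R_{j-1}-R_{j-2}\| .
\]
Set $\Phi(s,z)=z+Z_K(s,z)$ and $F=F_K$. On $D_{1/2}$,
\begin{equation}\label{defect}
\|\partial_s\Phi+(\partial_z\Phi)F-X(s,\Phi)\|=\|R_{K-1}-R_K\|\le3M(4K\varepsilon)^K\le3MQ^{-K/2}.
\end{equation}

Write $\Phi=(Y,P)$ and define the action
\[
I(z)=\av{P\cdot(v+\partial_sY)} .
\]
For real $x$ with $|p|\le2\rho$, the equation $\Phi(t,z)=x$ has a unique real solution $z$ within $3\varepsilon$ of $x$, by contraction. This solution is 2-Lipschitz in $x$. We set $I_v=I(z)$. Because $P-p=O(\varepsilon)$, $\av{\partial_sY}=0$ and $\|\partial_sY\|\le3M$, we have $|I_v-v\cdot p|\le CN\Omega\varepsilon\le\Omega$. By Cauchy's estimate, $I$ has Lipschitz constant at most $CN\Omega^2$ on the real domain.

\subsubsection{Balance of the Action}

Let $\dot z=F(z)$, with $\Phi(t_0,z(t_0))=x(t_0)$. The solution $z(t)$ is holomorphic for $|t-t_0|\le1/(4M)$. Write $(Y,P)(t,s)=\Phi(s,z(t))$.

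For $\sigma\in\mathbb R$, let $x^\sigma=(y^\sigma,p^\sigma)$ be the exact solution of $\dot x=X(t+\sigma,x)$ that equals $(Y,P)(t_0,t_0+\sigma)$ at time $t_0$. By \eqref{defect} and Gronwall's inequality, $x^\sigma(t)-(Y,P)(t,t+\sigma)$ is negligible on the window $[t_0,t_0+T]$. The case $\sigma=0$ is the given solution. So $I_v(t_0+T)-I(z(t_0+T))$ is negligible.

Integration by parts in $s$ gives
\[
\frac{d}{dt}I(z(t))=\av{\partial_tP\cdot(v+\partial_sY)}-\av{\partial_sP\cdot\partial_tY}.
\]
By \eqref{defect} we may substitute $\partial_t(Y,P)=X-\partial_s(Y,P)$. The two terms $\partial_sP\cdot\partial_sY$ cancel. The terms $v\cdot\partial_sP$, $P\cdot\partial_sP$ and $\nabla V(vs+Y)\cdot(v+\partial_sY)$ are derivatives of periodic functions of $s$, so their means vanish. The same holds for the torque term, because $v_1=0$. Only the damping remains:
\begin{equation}\label{dI}
\frac{dI}{dt}=-\alpha\sum_{b=1,N}\av{(\partial_sY_b)^2+\partial_t\tilde Y_b\,\partial_sY_b}+\text{negligible},\qquad \tilde Y_b=Y_b-\av{Y_b}.
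\end{equation}

Let $\|g\|_2^2=\int_{t_0}^{t_0+T}\av{g^2}\,dt$. The function $\tilde Y_b$ is bounded by 1 on the complex disk above, and $4MT\le Q^{-1/4}$. Its Taylor polynomial of degree $K$ in $t$ therefore approximates both $\tilde Y_b$ and $\partial_t\tilde Y_b$ on the window with negligible error. For polynomials of degree at most $K$ on an interval of length $T$, differentiation has $L^2$ operator norm at most $CK^2/T$~\cite{HST}. Here $CK^2/T\le\Lambda/2$. Wirtinger's inequality gives $\Lambda\|\tilde Y_b\|_2\le\|\partial_sY_b\|_2$. Hence
\[
\|\partial_t\tilde Y_b\|_2\le\tfrac12\|\partial_sY_b\|_2+\text{negligible}.
\]
Integrating \eqref{dI} and applying the Cauchy--Schwarz inequality, we find
\begin{equation}\label{drop}
I_v(t_0+T)-I_v(t_0)\le-\frac\alpha2\|\partial_sY_1\|_2^2+\text{negligible}.
\end{equation}

\subsubsection{Transmission to the Boundary}

We now bound $\|\partial_sY_1\|_2$ from below. Each $\phi^\sigma(t)=v(t+\sigma)+y^\sigma(t)$ solves Eq.~\eqref{eom} exactly. Let $\mu_k$ be the supremum of $|\phi_j^\sigma(t)-\phi_j^{\sigma'}(t)|$ over $j\le k$, over $\sigma,\sigma'\in\mathbb R$, and over the window. Since $\phi^{\sigma+h}=\phi^\sigma+hv$ and $v\ne0$, we have $\mu_N=\infty$.

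Suppose that $k<N$ and $\mu_k\le\Omega^{-9}$. For $j\le k$, the difference $g=\phi_j^\sigma-\phi_j^{\sigma'}$ has second and third derivatives bounded by $C\Omega$. For $0<l\le T$,
\[
\sup|\dot g|\le\frac2l\sup|g|+l\sup|\ddot g| .
\]
Apply this to $g$ with $l=\mu_k^{1/2}/\Omega$, and then to $\dot g$ with $l=\mu_k^{1/4}/\Omega$. It gives $|\dot g|\le C\Omega\mu_k^{1/2}$ and $|\ddot g|\le C\Omega^2\mu_k^{1/4}$.

The sum of the first $k$ equations of motion is
\[
\sin\delta_k=\sum_{j\le k}\ddot\phi_j+\alpha\dot\phi_1-\tau .
\]
At fixed $t$, the value of $\sin\delta_k^\sigma$ thus varies with $\sigma$ by at most $\zeta=CN\Omega^2\mu_k^{1/4}<1$. The values $\delta_k^\sigma(t)$ fill an interval. An interval on which the sine varies by at most $\zeta<1$ has length at most $C\sqrt\zeta$. Therefore
\[
\mu_{k+1}\le\mu_k+C\sqrt\zeta\le\Omega^2\mu_k^{1/8}.
\]
If $\mu_1\le\Omega^{-8^N}$, induction gives $\mu_k\le\Omega^{3-8^{N-k+1}}$ for all $k\le N$. This contradicts $\mu_N=\infty$.

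So at some time in the window the oscillation of $s\mapsto Y_1(t,s)$ exceeds $\frac12\Omega^{-8^N}$. Since $|\partial_tY_1|\le C\Omega$, it exceeds half this value on a time interval of length $c\,\Omega^{-8^N-1}$. The oscillation is at most $h\av{(\partial_sY_1)^2}^{1/2}$, and $h\le1$. Hence $\|\partial_sY_1\|_2^2\ge c\,\Omega^{-3\cdot8^N-1}$. Together with \eqref{drop}, this proves Lemma~\ref{lem3}. \hfill$\square$

\subsection{Absorbing Set}

\emph{Proof of Theorem~\ref{th2}.} After a time that is uniform on bounded sets, the two end speeds stay below $1+(1+\tau_0)/\alpha$. Meanwhile the other speeds grow at most linearly. We take that time as $t=0$. From then on $|\dot\omega|\le C\sqrt N$.

Suppose $\Omega/2\le|\omega|\le2\Omega$. Dirichlet's theorem gives an integer $1\le q\le Q^N$ such that each interior $q\omega_k/\Omega$ is within $1/Q$ of an integer. The end speeds are below $\Lambda/Q$. So some frame has $|\omega-v|\le\rho/2$. Define
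\[
\Psi(t)=\max\Big\{I_v(t)+\tfrac12|v|^2+\tfrac12\rho^2:\ \text{frames with }|\omega(t)-v|\le2\rho\Big\}.
\]
Each entry differs by at most $\Omega$ from $\frac12|\omega|^2+\frac12(\rho^2-|\omega-v|^2)$. The entry of the Dirichlet frame exceeds $\frac12|\omega|^2$ by at least $\frac38\rho^2-\Omega>\Omega$. Thus a maximizing frame has $|\omega-v|\le\rho$, and
\[
\tfrac12|\omega|^2\le\Psi\le\tfrac12|\omega|^2+\Omega^2/200 .
\]

Let $|\omega(0)|\le\Omega$. Suppose that $|\omega(t_0)|\ge0.8\,\Omega$ and that $|\omega|\le1.5\,\Omega$ on $[0,t_0]$. We go backward in time. While $t_i\ge1$, take a maximizing frame at $t_i$ and put $t_{i+1}=t_i-T$, with the time step of that frame. Then $|\omega(t_{i+1})-v|\le\rho+C\sqrt N\le3\rho/2$, and Lemma~\ref{lem3} gives $\Psi(t_{i+1})\ge\Psi(t_i)+\kappa$. By induction
\[
|\omega(t_i)|^2\ge|\omega(t_0)|^2-\Omega^2/100+2i\kappa ,
\]
which also keeps the sequence in the region where $\Psi$ is defined.

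The sequence must therefore reach $[0,1)$ within $2\Omega^2/\kappa$ steps. This implies
\[
|\omega(t_0)|^2\le(\Omega+C\sqrt N)^2+\Omega^2/100<(1.5\,\Omega)^2,\qquad t_0\le1+2\Omega^2/\kappa .
\]
By the first inequality $|\omega|$ never reaches $1.5\,\Omega$. By the second, $|\omega(t)|<0.8\,\Omega$ for all $t>1+2\Omega^2/\kappa$. We repeat the argument with $\Omega$ replaced by $\max(0.8\,\Omega,e^{C_0N^2})$, and finish after finitely many rounds. \hfill$\square$

\subsection{Weak Driving}

\emph{Proof of Corollary~\ref{cor}.} The upper bound follows from Theorem~\ref{th1}. For the lower bound let $\tau\le1$, and consider a trajectory that stays in the absorbing set. Constants may now depend on $N$. With $\eta_k=\omega_k-\tau/2\alpha$ and real-valued phase differences, put
\[
E=\tfrac12|\eta|^2+V+\frac\tau2\sum_j\delta_j,\qquad\text{so that}\qquad \dot E=-\alpha(\eta_1^2+\eta_N^2).
\]

Call a time interval $[i,i+1]$ active if some $\cos\delta_j$ vanishes in it. There is $c>0$ such that, for all small $\tau$, $E$ drops by at least $c$ on each active interval. Otherwise compactness would give a solution with $\tau=0$ and $\omega_1\equiv0$ on an active interval. The equations of motion would then give $\sin\delta_1\equiv0$, $\omega_2\equiv0$, $\sin\delta_2\equiv0$, and so on, which is impossible on an active interval.

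Let $A$ be the number of active intervals before the integer time $t$. Between active intervals each $\delta_j$ stays in an interval of length $\pi$. Hence $|\delta_j(t)-\delta_j(0)|\le C(A+1)$, and
\[
cA\le E(0)-E(t)\le C+C\tau(A+1).
\]
For small $\tau$ this bounds $A$ uniformly in $t$, so $(\delta,\omega)$ is bounded. By LaSalle's principle, $\eta_1\equiv0$ on the limit set. Reading the equations in turn, we find $\sin\delta_j=-\tau/2$ and $\eta_k=0$ there for all $j,k$. These states are isolated and the limit set is connected, so the trajectory converges to one of them. \hfill$\square$

\section{CONCLUSION}\label{sec:end}

The torque $\tau=2$ marks the end of the phase-locked states, but it does not mark the onset of unsynchronized motion. At any fixed damping, a long enough chain admits a geared rotation for an exponentially small torque. Its momentum variance is far larger in the interior than at the ends, and its energy exceeds every bound exponential in $N$. Nevertheless no trajectory accelerates indefinitely, and at fixed $N$ a weak enough torque locks every trajectory.

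We have not shown that the geared rotations are stable, so typical initial data may still synchronize well above $\tau_*$. The length $N_0$ required by the proof is very large, and we have not optimized the constants. The exact order of $\ln R_N$, between the bounds $N\ln N$ and $N^2$ of Eq.~\eqref{radius}, remains open.

\begin{thebibliography}{99}
\bibitem{LLP} S. Lepri, R. Livi, and A. Politi, Phys. Rep. \textbf{377}, 1 (2003).
\bibitem{normal} C. Giardin\`a, R. Livi, A. Politi, and M. Vassalli, Phys. Rev. Lett. \textbf{84}, 2144 (2000); O. V. Gendelman and A. V. Savin, \emph{ibid.} \textbf{84}, 2381 (2000).
\bibitem{ILOS} A. Iacobucci, F. Legoll, S. Olla, and G. Stoltz, Phys. Rev. E \textbf{84}, 061108 (2011).
\bibitem{KZ} P. Ke and Z. Zheng, \emph{Dynamics of rotator chain with dissipative boundary}, arXiv:1312.0391.
\bibitem{ILLP} S. Iubini, S. Lepri, R. Livi, and A. Politi, \emph{Boundary-induced instabilities in coupled oscillators}, arXiv:1401.2846.
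\bibitem{CEW} N. Cuneo, J.-P. Eckmann, and C. E. Wayne, \emph{Energy dissipation in Hamiltonian chains of rotators}, arXiv:1702.06464.
\bibitem{DLS} A. Dymov, L. Lokutsievskiy, and A. Sarychev, \emph{Strict Lyapunov functions and energy decay in Hamiltonian chains with degenerate damping}, arXiv:2406.19499.
\bibitem{CEP} N. Cuneo, J.-P. Eckmann, and C. Poquet, \emph{Non-equilibrium steady state and subgeometric ergodicity for a chain of three coupled rotors}, arXiv:1411.0400.
\bibitem{CE} N. Cuneo and J.-P. Eckmann, \emph{Non-equilibrium steady states for chains of four rotors}, arXiv:1504.04964.
\bibitem{GBD} G. Gentile, M. V. Bartuccelli, and J. H. B. Deane, \emph{Bifurcation curves of subharmonic solutions}, arXiv:math/0604098.
\bibitem{Gallavotti} G. Gallavotti, Commun. Math. Phys. \textbf{164}, 145 (1994).
\bibitem{Kulpa} W. Kulpa, Amer. Math. Monthly \textbf{104}, 545 (1997).
\bibitem{Lochak} P. Lochak, Russian Math. Surveys \textbf{47}(6), 57 (1992).
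\bibitem{CL} A. Celletti and C. Lhotka, \emph{Stability of nearly-integrable systems with dissipation}, arXiv:1202.2443.
\bibitem{Neishtadt} A. I. Neishtadt, J. Appl. Math. Mech. \textbf{48}, 133 (1984).
\bibitem{CCMM} F. Castella, P. Chartier, F. M\'ehats, and A. Murua, Found. Comput. Math. \textbf{15}, 519 (2015).
\bibitem{HST} E. Hille, G. Szeg\H{o}, and J. D. Tamarkin, Duke Math. J. \textbf{3}, 729 (1937).
\end{thebibliography}
\end{document}
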